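\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}

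\title{Nearly holomorphic sections on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact connected Lie group $U$ act holomorphically on a compact K\"ahler manifold $X$. We prove that nearly holomorphic functions are dense for every $U$-invariant K\"ahler metric if and only if $X$ is a projective spherical variety. In that case the nearly holomorphic sections of every holomorphic vector bundle are dense in the $C^\infty$-topology. This extends a theorem of Schwarz on Hermitian symmetric spaces, and it implies that every smooth projective spherical variety has big tangent bundle. We also determine the flag manifolds and bundles for which Schwarz's description of the $U$-types of $L^2$-sections remains valid.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq1$, and let $\sE$ be a holomorphic vector bundle on $X$. In local coordinates write $\omega=\ddb\psi$ and $q_\ell=\partial\psi/\partial z_\ell$. Following Shimura \cite{Sh} and Schwarz \cite{S1}, a section of $\sE$ is called \emph{nearly holomorphic} if locally it is a finite sum
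\begin{equation}\label{eq:local}
 \sum_{\mathbf i}f_{\mathbf i}(z)\,q(z)^{\mathbf i}
\end{equation}
with holomorphic sections $f_{\mathbf i}$. These sections form a module $\sN(X,\sE)$ over the algebra $\sN(X)$ of nearly holomorphic functions. Both spaces depend on $\omega$.

Suppose that $X$ is a Hermitian symmetric space of compact type and that $\sE$ is irreducible and homogeneous. Schwarz proved that $\sN(X,\sE)$ is uniformly dense in $C(X,\sE)$ as soon as it is non-zero \cite[Theorem A]{S1}, and later that it is always non-zero \cite{S2}. He asked for an extension to non-symmetric K\"ahler manifolds, beginning with flag manifolds. Our main result identifies the exact amount of symmetry that forces density. Recall that a normal variety with an action of a connected reductive group is \emph{spherical} if a Borel subgroup has an open orbit.

\begin{theoremAlpha}\label{thm:A}
Let $X$ be a compact connected K\"ahler manifold with a holomorphic action of a compact connected Lie group $U$, and let $G$ be the complexification of $U$. The following are equivalent.
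\begin{enumerate}
\item[(a)] $X$ is projective, and the action extends to an algebraic action of $G$ for which $X$ is spherical.
\item[(b)] For every $U$-invariant K\"ahler metric and every holomorphic vector bundle $\sE$, the space $\sN(X,\sE)$ is dense in $C^\infty(X,\sE)$.
\item[(c)] For every $U$-invariant K\"ahler metric, $\sN(X)$ is dense in $C(X)$.
\end{enumerate}
\end{theoremAlpha}

In (b) the group need not act on $\sE$, and the K\"ahler class need not be rational. Here are some consequences and complements.
\begin{enumerate}
\item[(i)] Density holds on all flag manifolds, projective toric manifolds and wonderful varieties, for all invariant K\"ahler metrics. On a flag manifold, the nearly holomorphic sections of a homogeneous bundle are exactly the $U$-finite ones (Corollary~\ref{cor:finite}).
\item[(ii)] Invariance of the metric cannot be dropped, even on $\mathbb P^1$. Every K\"ahler class on every $X$ contains a metric for which $\sN(X,\sE)$ fails to be dense for all $\sE\neq0$ (Proposition~\ref{prop:everyclass}).
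\item[(iii)] Every smooth projective spherical variety has big tangent bundle (Corollary~\ref{cor:big}). This was proved by Hsiao \cite{Hs} for toric varieties, and by Liu \cite{Li} for horospherical varieties and for spherical varieties with a $G$-stable affine open subset.
\end{enumerate}

The second main result of \cite{S1} concerns harmonic analysis. Let $G$ be simple and simply connected, and let $X=G/P$ be a flag manifold. Write $\mf g=\mf n^+\oplus\mf l\oplus\mf n^-$ with $\mf p=\mf l\oplus\mf n^-$, and let $L\subseteq P$ be the Levi factor. Let $V_\lambda$ and $E_\lambda$ be the irreducible modules of $G$ and of $L$ with highest weight $\lambda$. Fix $\sE=G\times_PE_\nu$, and for an $L$-dominant weight $\lambda$ put
\[
 m_\lambda=[L^2(X,\sE):V_\lambda],\qquad n_\lambda=[E_\nu\otimes S\mf n^+:E_\lambda],
\]
where $m_\lambda=0$ if $\lambda$ is not dominant for $G$. By \cite[Theorem B]{S1}, $m_\lambda=n_\lambda$ for all $\lambda$ if $\mf n^+$ is abelian and $\nu$ is dominant. We find the precise range of this identity.

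\begin{theoremAlpha}\label{thm:B}
One always has $m_\lambda\leq n_\lambda$. Equality holds for all $\lambda$ if and only if $\nu$ is dominant for $G$, and either $\mf n^+$ is abelian or $(\mf g,\mf l)$ is one of the pairs $(\mf{so}_{2r+1},\mf{gl}_r)$ and $(\mf{sp}_{2r},\CC\oplus\mf{sp}_{2r-2})$.
\end{theoremAlpha}

By Kr\"amer's classification \cite{Kr}, the condition on $L$ says that $G/L$ is spherical.

\subsection*{Further remarks}
We regard nearly holomorphic sections as regular sections on a twisted cotangent bundle $Z\to X$. This is the \emph{canonical extension} studied by Donaldson \cite{Do} and by Greb and Wong \cite{GW}. The same point of view is familiar for modular forms \cite{Ur}. For flag manifolds, Greb and Wong identify $Z$ with the affine variety $G/L$, and density in that case can be deduced from their description. For a general spherical variety, $Z$ is far from affine. Already for surfaces it is Stein only if the tangent bundle is nef; see \cite{DH} and the references there.

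Our substitute is that $Z$ is affine along $X$ after an \'etale localization over $\mf g\git G$ (Proposition~\ref{prop:affine}). The proof borrows the use of Levi cross-sections and invariant moment maps from Knop \cite{Kn1,Kn2} and Losev \cite{Lo}. It combines them with semistable reduction and a residue computation.

The converse rests on a strictly subharmonic function $\Psi$ such that the polynomial hull of a compact piece of the graph of $\partial\Psi/\partial z$ contains a ball. By Stokes' theorem such a graph bounds no holomorphic curve, so we use annuli with only one boundary component on it. Non-trivial hulls of surfaces without attached discs go back to Duval; see \cite{DS,Gu}. Theorem~\ref{thm:B} is more elementary, and needs only classical facts about generalized Verma modules.

\subsection*{Outlook}
Theorem~\ref{thm:A} concerns all invariant metrics at once. We do not classify the individual metrics for which density holds. Proposition~\ref{prop:necessary} gives necessary conditions on the underlying manifold.

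\subsection*{Organisation}
Section~\ref{sec:general} collects facts valid on general K\"ahler manifolds. The implication (a)$\Rightarrow$(b) is proved in Section~\ref{sec:spherical}, and (c)$\Rightarrow$(a) in Section~\ref{sec:failure}; the implication (b)$\Rightarrow$(c) is trivial. Section~\ref{sec:harmonic} treats flag manifolds and proves Theorem~\ref{thm:B}.

\section{Nearly holomorphic sections and the canonical extension}\label{sec:general}

\subsection{The canonical extension}
Cover $X$ by open sets with potentials $\psi_j$. The forms $\partial(\psi_j-\psi_k)$ are closed and holomorphic. Gluing the cotangent bundles of these sets by $p_j=p_k+\partial(\psi_j-\psi_k)$ gives an affine bundle $\pi:Z\to X$ with a holomorphic symplectic form. The forms $\partial\psi_j$ define a smooth section $s:X\to Z$. Replacing $\omega$ by $\omega+\ddb\varphi$ leaves $Z$ unchanged and replaces $s$ by $s+\partial\varphi$. Since $\omega$ is non-degenerate, the differentials of the $z_\ell$ and $q_\ell$ form a basis of the complexified cotangent space of $X$.

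The coefficients in \eqref{eq:local} are unique \cite[Proposition 1.5]{S1}. Hence $F\mapsto F\circ s$ identifies the holomorphic sections of $\pi^*\sE$ of degree at most $m$ along the fibres with the space $\sN^m(X,\sE)$ of nearly holomorphic sections of degree at most $m$. These are the sections of a holomorphic vector bundle on $X$, so they form a finite dimensional space. The leading coefficient gives an injection
\begin{equation}\label{eq:symbol}
 \sN^m(X)/\sN^{m-1}(X)\hookrightarrow H^0(X,S^mT_X).
\end{equation}
If $X$ is projective, then $Z$ and $\sE$ are algebraic, and GAGA gives
\begin{equation}\label{eq:regular}
 \sN(X,\sE)\cong H^0(Z,\pi^*\sE).
\end{equation}
Here and below, sections on $Z$ are algebraic.

\begin{proposition}\label{prop:necessary}
If $\sN(X)$ is dense in $C(X)$, then $T_X$ is big, $X$ is projective, and $\Aut^0(X)$ is a linear algebraic group.
\end{proposition}

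\begin{proof}
Suppose that the differentials of the elements of $\sN(X)$ nowhere span the complexified cotangent space. On some open set where their rank is maximal, there is a nowhere vanishing complex vector field that annihilates $\sN(X)$. It annihilates all uniform limits in the sense of distributions, which contradicts density.

So there are $2n$ nearly holomorphic functions whose differentials are independent at some point. They are algebraically independent, whence $\dim\sN^m(X)\geq cm^{2n}$ for some $c>0$. By \eqref{eq:symbol},
\[
 \limsup_{m\to\infty} h^0(X,S^mT_X)/m^{2n-1}>0,
\]
that is, $T_X$ is big. Therefore $\mathbb P(T_X)$ and $X$ are Moishezon. Being K\"ahler, $X$ is projective. For suitable $m$ the space $H^0(X,S^mT_X)$ maps $\mathbb P(T_X)$ birationally onto its image, so the algebraic group $\Aut^0(X)$ acts faithfully on this space.
\end{proof}

\begin{lemma}\label{lem:smooth}
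Assume that $\sN(X)$ is dense in $C(X)$. Assume also that at every point its differentials span the complexified cotangent space, and that $\sN(X,\sE)$ spans the fibre of $\sE$. Then $\sN(X,\sE)$ is dense in $C^\infty(X,\sE)$.
\end{lemma}

\begin{proof}
Finitely many elements of $\sN(X,\sE)$ generate $C^\infty(X,\sE)$ over $C^\infty(X)$, so it suffices to treat functions. By compactness, finitely many elements of $\sN(X)$ define a totally real embedding $F:X\to\CC^N$.

Let $\mathcal A$ be the closure of $\sN(X)$ in the Banach algebra $C^k(X)$. The spectral radius in $\mathcal A$ is the supremum norm. Thus every character of $\mathcal A$ extends to $C(X)$ and is a point evaluation. By the holomorphic functional calculus, $h\circ F\in\mathcal A$ whenever $h$ is holomorphic near $F(X)$. On a compact totally real submanifold, such functions $h$ are dense in the smooth functions \cite{NW}. Hence $\mathcal A=C^k(X)$ for every $k$.
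\end{proof}

\subsection{Group actions}\label{sec:actions}
Let $X$ be projective with an algebraic action of $G$. Let $\omega$ be $U$-invariant, with class in the real span of the classes of line bundles $\sL_1,\dots,\sL_k$. After passing to powers, these bundles are $G$-linearized. Let $\hat X\to X$ be the fibre product of the $\sL_j^{-1}$ with their zero sections removed. It is a principal bundle for $A=(\CC^\times)^k$, and we view sections of $\bigotimes\sL_j^{a_j}$ as homogeneous functions on it.

Choose $U$-invariant norms and put $\psi_a=\sum a_j\log\|v_j\|^2$ for $a\in\RR^k$. There are an $a$ and a $U$-invariant function $\phi_0$ on $X$ such that $\psi=\psi_a+\phi_0$ satisfies $\ddb\psi=\omega$ on $\hat X$. Then
\[
 Z=\{\eta\in T^*\hat X:\eta|_{\mf a}=a\}/A,\qquad s=\partial\psi .
\]
The group $G$ acts on $Z$, with moment map $\Phi:Z\to\mf g^*$ given by $\langle\Phi(\eta),\xi\rangle=\eta(\xi_{\hat X})$. The map $\mu=\Phi\circ s$ is $U$-equivariant and takes imaginary values on $\mf u$. Up to a constant factor it is a moment map for $\omega$. Its components are nearly holomorphic.

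We identify $\mf g^*$ with $\mf g$ by an invariant form that is definite on $\mf u$, and put $\mf c=\mf g\git G$.

\section{Nearly holomorphic sections on spherical varieties}\label{sec:spherical}

In this section $X$ is a smooth projective spherical $G$-variety and $\omega$ is $U$-invariant. Since $X$ is rational, $H^2(X,\mathcal O_X)=0$, so Section~\ref{sec:actions} applies. We use two known properties of $X$. A Borel subgroup has finitely many orbits on $X$ \cite{Br,Vi}, and every fibre of $\mu$ lies in a single $U$-orbit \cite{HW}. Our goal is the following statement.

\begin{proposition}\label{prop:affine}
Let $x\in X$. There are an affine variety $\mf c'$, \'etale over $\mf c$, a point $o\in\mf c'$ over the image of $\mu(x)$, and a $G$-stable affine subvariety $Z_1$ that is open and closed in $Z'=Z\times_{\mf c}\mf c'$, with the following property. The point $z_1=(s(x),o)$ lies in $Z_1$, its $G$-orbit is closed, and its stabilizer is the complexification of $U_x$.
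\end{proposition}

Fix $x$ and put $\lambda=\mu(x)$. The stabilizer $L=G_\lambda$ is a Levi subgroup with compact form $K=U_\lambda$, and $U_x=K_x$. The orbit $Kx$ is isotropic, hence totally real.

\subsection{An affine neighbourhood}

\begin{lemma}\label{lem:divisor}
There are finitely many $L$-eigensections $\sigma_i$ of ample line bundles, viewed as functions on $\hat X$, and real numbers $b_i>0$, such that:
\begin{enumerate}
\item[(i)] The affine open set $X_0=\{\prod\sigma_i\neq0\}$ contains $x$, the orbit $Lx$ is closed in $X_0$, and $L_x$ is the complexification of $K_x$.
\item[(ii)] The form $\alpha=\sum b_i\,d\log\sigma_i$ restricts to $a$ on $\mf a$ and to $\lambda$ on $\mf l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Kempf--Ness theorem in the following form \cite[Proposition 1.6 and \S2]{Sj}. Suppose that an $L$-linearized line bundle has a $K$-invariant metric of positive curvature whose moment map vanishes at $x$. Then some invariant section $\sigma$ of a positive power satisfies $\sigma(x)\neq0$. Moreover, $Lx$ is closed in $\{\sigma\neq0\}$, and $L_x$ is the complexification of $K_x$.

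The pair $(a,\lambda)$ lies in $(\ZZ^k\oplus\operatorname{Hom}(L,\CC^\times))\otimes\RR$. For any $(a',\lambda')$ in this space, and a point $\hat x$ over $x$, consider the imaginary linear form
\[
 e(\xi)=\lambda'(\xi)-\partial(\psi_{a'}+\phi_0)(\xi\hat x),\qquad\xi\in\mf k .
\]
It is $K_x$-invariant, and it vanishes for $(a',\lambda')=(a,\lambda)$. Since $K_x$ acts on the fibres of the $\sL_j$ at $x$ by characters, the condition $e|_{\mf k_x}=0$ defines a rational subspace $R$ containing $(a,\lambda)$.

Let $(a',\lambda')\in R$, and let $J$ be the complex structure. As $\mf kx\cap J\mf kx=0$, there is a $K_x$-invariant real covector at $x$ that vanishes on $\mf kx$ and whose $(1,0)$-part takes the values $e(\xi)$ on $\xi x$. By the slice theorem it is the differential of a $K$-invariant function $\phi'$. We can choose $\phi'$ to depend linearly on $e$.

For $(a',\lambda')$ near $(a,\lambda)$, the form $\ddb(\psi_{a'}+\phi_0+\phi')$ is K\"ahler, and its moment map for $K$ takes the value $\lambda'$ at $x$. If $(a',\lambda')$ is rational, the Kempf--Ness theorem therefore gives an eigensection, non-zero at $x$, whose $A\times L$-weight is a positive multiple of $(a',\lambda')$. Finally, $(a,\lambda)$ is a convex combination of such rational points of $R$.
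\end{proof}

\subsection{The cross-section}
Let $\mf c_L=\mf l\git L$. Let $\mf l_0\subseteq\mf l$ be the set of elements acting invertibly on $\mf g/\mf l$, and let $\mf c_0\subseteq\mf c_L$ be its image. This is an affine neighbourhood of the image $[\lambda]$ of $\lambda$. Recall that $\mf c_0\to\mf c$ is \'etale and that $\mf g\times_{\mf c}\mf c_0=G\times_L\mf l_0$. Consequently
\[
 Z\times_{\mf c}\mf c_0=G\times_LY,\qquad\text{where }Y=\Phi^{-1}(\mf l_0).
\]
The open subset $Y_0=Y\cap\pi^{-1}(X_0)$ is affine, $L$-stable, and contains $s(x)$. Put $Q=Y_0\git L$.

\begin{lemma}\label{lem:finite}
The fibre of $Q\to\mf c_0$ over $[\lambda]$ is finite.
\end{lemma}

\begin{proof}
Let $B$ be a Borel subgroup with $\lambda\in\mf b$, and put $\Lambda=\Phi^{-1}(\lambda+\mf b^\perp)$. Over a $B$-orbit $O\subseteq X$, the set $\Lambda$ is either empty or an affine bundle of rank $\operatorname{codim}O$. On its preimage in $T^*\hat X$, the Liouville form is pulled back from the $A\times B$-orbit over $O$. There it is the invariant form given by the character $(a,\lambda)$ of $\mf a\oplus\mf b$, which is closed. As there are finitely many $B$-orbits, $\Lambda$ is Lagrangian. (This argument is standard; compare \cite[Chapter 1]{CG}.)

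The variety $\tilde Z=G\times_LY_0$ is \'etale over $Z$. So it is symplectic with moment map $\Phi$, and the preimage $\tilde\Lambda$ of $\Lambda$ is Lagrangian. Let $f\in\CC[Q]=\CC[\tilde Z]^G$. Its Hamiltonian flow preserves $\Phi$, and hence is tangent to $\tilde\Lambda$. Thus $df$ vanishes on the smooth part of $\tilde\Lambda$, and $f$ takes finitely many values on $\tilde\Lambda$.

At a point of $Y_0$ over $[\lambda]$, the element $\Phi-\lambda$ of $\mf l$ is nilpotent. Such a point is therefore $L$-conjugate to a point of $\tilde\Lambda$. So every $f$ takes finitely many values on the fibre in question.
\end{proof}

We now apply the \'etale local structure of quasi-finite morphisms \cite[18.12.1]{EGA}. It gives an affine \'etale neighbourhood $(\mf c',o)$ of $[\lambda]$ in $\mf c_0$, and an open and closed subset $Q_1\subseteq Q\times_{\mf c_0}\mf c'$ that is finite over $\mf c'$ and contains the image of $z_1=(s(x),o)$. Put $Y'=Y\times_{\mf c_0}\mf c'$, and let $Y_1$ be the preimage of $Q_1$ in $Y_0\times_{\mf c_0}\mf c'$. Then $Y_1$ is affine and open in $Y'$, and $Y_1\git L=Q_1$. It is closed in the part of $Y'$ that lies over $X_0$.

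\begin{lemma}\label{lem:closed}
After replacing $\mf c'$ by an affine open neighbourhood of $o$, the set $Y_1$ is closed in $Y'$.
\end{lemma}

\begin{proof}
Let $z\in\overline{Y_1}\setminus Y_1$. Then $z$ does not lie over $X_0$. Choose a formal arc $z(t)$ in $Y'$ with $z(0)=z$ and with generic point in $Y_1$. Since $Q_1$ is finite over $\mf c'$, the image of the arc in $Q_1$ extends to $t=0$.

By semistable reduction, after replacing $t$ by a root, there is $g\in L(\CC((t)))$ such that $g\,z(t)$ has a limit in $Y_1$. Indeed, the closure of the $L$-orbit of the generic point in $Y_1\times\Spec\CC[[t]]$ has closed image in $Q_1\times\Spec\CC[[t]]$, so it meets the special fibre; compare \cite[Lemma 5.3]{Mu}. Write $g=g_1\beta(t)g_2$, with $g_1,g_2\in L(\CC[[t]])$ and a cocharacter $\beta$ of a fixed maximal torus $T\subseteq L$. Replace $z(t)$ by $g_2z(t)$. This does not change the image of $z$ in $\mf c_L$, and $z$ still does not lie over $X_0$. Now $\beta(t)z(t)$ has a limit in $Y_1$.

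Let $\vartheta$ be the Liouville form of $T^*\hat X$. By Lemma~\ref{lem:divisor}, the difference $\vartheta-\alpha$ descends to a regular $L$-invariant one-form $\theta$ on $\pi^{-1}(X_0)$, with $\theta(\xi_Z)=\langle\Phi-\lambda,\xi\rangle$ for $\xi\in\mf l$. Writing $\dot\beta=d\beta(1)$, we obtain
\[
 (\beta z)^*\theta=z^*\theta+\langle\Phi(z(t))-\lambda,\dot\beta\rangle\,\frac{dt}t .
\]
The left side is regular at $t=0$. The residue of $z^*\theta$ is $-\sum b_ik_i$, where $k_i\geq0$ is the order of vanishing of $\sigma_i$ along the arc. Some $k_i$ is positive, so
\begin{equation}\label{eq:residue}
 \langle\Phi(z)-\lambda,\dot\beta\rangle=\sum b_ik_i>0 .
\end{equation}

Both $\Phi(z(t))$ and $\Ad\beta(t)\,\Phi(z(t))$ are regular at $t=0$. Hence $\Phi(z)$ has no component of negative weight under $\beta$. Its component of weight zero has the same image in $\mf c_L$ and the same pairing with $\dot\beta$. Conjugate the semisimple part of that component into $\mf t$ within the centralizer of $\beta$. We find that the image of $z$ in $\mf c_L=\mf t/W_L$ lies in the image of the affine hyperplane
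\[
 \{\nu\in\mf t:\langle\nu-\lambda,\dot\beta\rangle=\textstyle\sum b_ik_i\}.
\]
This image is closed. It does not contain $[\lambda]$, by \eqref{eq:residue} and because $W_L$ fixes $\lambda$.

There are only countably many such hyperplanes. The image of $\overline{Y_1}\setminus Y_1$ in $\mf c_L$ is constructible, so it is covered by the images of finitely many of them. Remove the preimage of their union from $\mf c'$, and pass to an affine neighbourhood of $o$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
The variety $Z_1=G\times_LY_1$ is affine, and it is open and closed in $Z'=G\times_LY'$. The stabilizer $G_{z_1}=L_{z_1}$ contains $K_x$ and is contained in $L_x$. By Lemma~\ref{lem:divisor} it equals $L_x$, the complexification of $K_x=U_x$. Thus $Lz_1$ is the image of a section of $Y_1\to X_0$ over the closed subvariety $Lx$. So $Lz_1$ is closed in $Y_1$, and $Gz_1$ is closed in $Z_1$.
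\end{proof}

\subsection{Density}

\begin{proof}[Proof of Theorem~\ref{thm:A}, (a)$\Rightarrow$(b)]
Fix $x$ and use Proposition~\ref{prop:affine}. Flat base change gives
\[
 H^0(Z',\pi^*\sE)=H^0(Z,\pi^*\sE)\otimes_{\CC[\mf c]}\CC[\mf c'] .
\]
Since $Z_1$ is affine, open and closed, the left side surjects onto the sections over any closed subscheme of $Z_1$. We apply this to two subschemes.

The first is the first order neighbourhood of $z_1$. Every function on $\mf c'$ agrees to first order at $o$ with a function on $\mf c$. Hence $H^0(Z,\pi^*\sE)$ realizes all $1$-jets at $s(x)$. By \eqref{eq:regular}, the space $\sN(X,\sE)$ spans $\sE_x$, and the differentials of $\sN(X)$ span the complexified cotangent space at $x$.

The second is the orbit $Gz_1$, on which the functions from $\mf c'$ are constant. Hence $\CC[Z]$ surjects onto $\CC[Gz_1]$. Since $G_{z_1}$ is the complexification of $U_x$, the latter algebra restricts to the algebra of all $U$-finite functions on $Uz_1\cong Ux$. By the Peter--Weyl theorem, the restriction of $\sN(X)$ to $Ux$ is dense in $C(Ux)$.

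Now let $h\in C(X)$ and $\eps>0$. Every fibre of $\mu$ lies in a $U$-orbit. By compactness, there are a finite open cover $(V_j)$ of $\mu(X)$ and functions $F_j\in\sN(X)$ with $|F_j-h|<\eps$ on $\mu^{-1}(V_j)$. Let $(\chi_j)$ be a subordinate partition of unity. The components of $i\mu$ on $\mf u$ are real and nearly holomorphic, so by the Weierstrass theorem $\chi_j\circ\mu$ lies in the closure of $\sN(X)$. The same then holds for $\sum(\chi_j\circ\mu)F_j$, which is within $\eps$ of $h$. Thus $\sN(X)$ is dense in $C(X)$, and Lemma~\ref{lem:smooth} completes the proof.
\end{proof}

Together with Proposition~\ref{prop:necessary}, this proves:

\begin{corollary}\label{cor:big}
The tangent bundle of a smooth projective spherical variety of positive dimension is big.
\end{corollary}

\section{K\"ahler metrics for which density fails}\label{sec:failure}

We write $\widetilde\max$ for a regularized maximum \cite[I.5.18]{De}. It preserves smoothness and strict plurisubharmonicity. It equals the larger argument wherever the arguments differ by more than a prescribed small amount.

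\subsection{A potential in one variable}

\begin{lemma}\label{lem:model}
There is a smooth strictly subharmonic function $\Psi$ on $\CC$ with the following property. Consider finite sums $\sum_jf_j(z)\Psi_z(z)^j$, with $f_j$ holomorphic near the closed unit disc. Every uniform limit of such sums on that disc is real analytic near $0$.
\end{lemma}

\begin{proof}
By rescaling, we may replace the unit disc by any disc $D$ centred at $0$. Let $\BB$ be the closed unit ball in $\CC^2$, with coordinates $(z,p)$, and put $\Sigma=\{(z,\Psi_z(z)):z\in\overline D\}$. We shall arrange that $\Psi_z=\bar z/\eps$ near $0$, that $\BB\subseteq D\times\CC$, and that the following holds.
\begin{itemize}
\item[$(*)$] Every point of $\partial\BB$ is an interior point of a holomorphic annulus in $D\times\CC$ with one boundary curve in $\Sigma$ and the other in $\BB$.
\end{itemize}

This suffices. Let $F$ be holomorphic near $\overline D\times\CC$. The maximum of $|F|$ on $\BB$ is attained on $\partial\BB$. If it exceeded $\max_\Sigma|F|$, then $|F|$ would be non-constant on one of the annuli and have an interior maximum there. So $\max_\BB|F|\leq\max_\Sigma|F|$. A sequence of such functions that converges uniformly on $\Sigma$ therefore converges on the interior of $\BB$ to a holomorphic function $F_\infty$. Near $0$, the limit on $\Sigma$ is $F_\infty(z,\bar z/\eps)$.

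\emph{The potential.} Put $m=1/20$. For a small $d>0$, fixed below, put $\kappa=10^{-4}d^2$ and $\Gamma=\{a\in d\ZZ[i]:|a|\leq2\}$. Then $\#\Gamma\leq25/d^2$, so $4\kappa\,\#\Gamma<m/4$. The function
\[
 \Psi_0=4\kappa\sum_{a\in\Gamma}\log|z-a|^2+\bigl(\tfrac m4-4\kappa\,\#\Gamma\bigr)\log(1+|z|^2)
\]
is smooth and strictly subharmonic off $\Gamma$. Let $\eps\to0$.

Near $a\in\Gamma$ put $t=|z-a|^2/\eps$. On the annulus $2\kappa\leq t\leq4\kappa$, the difference $t-\Psi_0$ equals the strictly decreasing function $t-4\kappa\log t$, up to a constant and an error $o(1)$. Near infinity put $t=\eps|z|^2$. On the annulus $m/4\leq t\leq m/2$, the difference $t-\Psi_0$ equals the strictly increasing function $t-\frac m4\log t$, again up to a constant and an error $o(1)$.

So for small $\eps$ we can glue $\Psi_0$ to $t+\mathrm{const}$ across each of these annuli by $\widetilde\max$. The result is a smooth strictly subharmonic function $\Psi$ on $\CC$ with
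\begin{equation}\label{eq:flat}
 \Psi_z=\begin{cases}
 \overline{(z-a)}/\eps&\text{if }|z-a|^2\leq2\kappa\eps,\ a\in\Gamma,\\
 \eps\bar z&\text{if }\eps|z|^2\geq m/2 .
 \end{cases}
\end{equation}
Let $D=\{\eps|z|^2<4m\}$.

\emph{The annuli.} For $a\in\Gamma$, and for $c,c'$ in a bounded set independent of $\eps$, consider
\begin{align}
 w&\mapsto\Bigl(w+\frac{\eps\bar c\,w^2}{m^2},\ \frac mw+\frac c{w^2}\Bigr),
 &&\tfrac12\leq|w|\leq\sqrt{m/\eps},\label{eq:outer}\\
 w&\mapsto\Bigl(a+w+\eps\bar c+\frac{\eps^2\kappa\,\overline{c'}}w,\ \frac\kappa w+c+c'w\Bigr),
 &&\sqrt{\kappa\eps}\leq|w|\leq6d.\label{eq:inner}
\end{align}
For small $\eps$ these annuli lie in $D\times\CC$. On the circle $|w|^2=m/\eps$, the map \eqref{eq:outer} satisfies $p=\eps\bar z$ and $z=w(1+O(\sqrt\eps))$. On the circle $|w|^2=\kappa\eps$, the map \eqref{eq:inner} satisfies $p=\overline{(z-a)}/\eps$ and $z-a=w(1+O(\sqrt\eps))$. By \eqref{eq:flat}, both circles are mapped into $\Sigma$.

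Let $(z_0,p_0)\in\partial\BB$. We first choose the parameters with $\eps=0$ in the formulas.

If $|p_0|\leq1/10$, use \eqref{eq:outer} with $c=z_0^2p_0-mz_0$. The curve passes through $(z_0,p_0)$ at $w_0=z_0$, and $|w_0|>9/10$. Since $|c|\leq3/20$, on $|w|=1/2$ we have $|p|\leq7/10$, and hence $|z|^2+|p|^2<3/4$.

If $|p_0|\geq1/10$, choose $a\in\Gamma$ within distance $d$ of $z_0-2d\,\bar p_0/|p_0|$, and put $w_0=z_0-a$. Then
\[
 d\leq|w_0|\leq3d,\qquad\Re(\bar p_0/w_0)\geq|p_0|/(3d).
\]
Use \eqref{eq:inner} with $c'=-\bar z_0/\bar p_0$, and with $c$ chosen so that the curve passes through $(z_0,p_0)$ at $w_0$. The choice of $c'$ cancels the terms linear in $w-w_0$, so on $|w|=6d$ we get
\[
 |z|^2+|p|^2=1+2\kappa\Re\Bigl(\frac{\bar p_0}w-\frac{\bar p_0}{w_0}\Bigr)+O(d^2)
 \leq1-\frac{10^{-4}d}{30}+O(d^2),
\]
with an absolute implied constant. Fix $d$ so small that the right side is less than $1$.

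Now let $\eps>0$ be small. In either case, the requirement that $p=p_0$ at a parameter $w$ near $w_0$ determines $c$ as a function of $w$. The requirement $z=z_0$ then takes the form $w=w_0+O(\eps)$, and Brouwer's theorem gives a solution. The image of the circle $|w|=1/2$, respectively $|w|=6d$, moves by $O(\eps)$, so it stays in $\BB$. All estimates are uniform in $(z_0,p_0)$. This proves $(*)$.
\end{proof}

\begin{proposition}\label{prop:everyclass}
Every K\"ahler class on $X$ contains a metric such that, for every holomorphic vector bundle $\sE\neq0$, the space $\sN(X,\sE)$ is not dense in $C(X,\sE)$.
\end{proposition}

\begin{proof}
Choose a closed coordinate ball and a potential $\psi$ that vanishes at the centre and is positive elsewhere on the ball. Choose $c,r>0$ with $\psi>3c$ on the boundary and $\psi<c$ for $|z|\leq r$. For small $\delta>0$, the function
\[
 \psi_1=\delta\bigl(\Psi(z_1/r)+|z_2|^2+\dots+|z_n|^2\bigr)
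\]
satisfies $|\psi_1|<c/2$ on the ball. The potential $\widetilde\max(\psi-2c,\psi_1)$ defines a new metric in the same class.

On the disc $|z_1|\leq r$, $z_2=\dots=z_n=0$, we have $q_1=\delta r^{-1}\Psi_z(z_1/r)$ and $q_2=\dots=q_n=0$. The bundle $\sE$ is holomorphically trivial on a slightly larger disc. By Lemma~\ref{lem:model}, every uniform limit of nearly holomorphic sections is real analytic on this disc near its centre.
\end{proof}

\subsection{Invariant metrics}

\begin{proposition}\label{prop:nonspherical}
Let $X$ be a projective $G$-manifold that is not spherical. The class of every ample line bundle contains a $U$-invariant K\"ahler metric for which $\sN(X)$ is not dense in $C(X)$.
\end{proposition}

\begin{proof}
By Rosenlicht's theorem there is a non-constant rational function $f$ invariant under a Borel subgroup $B$. Replace the line bundle $\sL$ by a high power; this only rescales the class. We may then assume that $\sL$ is $G$-linearized, and that the $B$-stable space of sections $\sigma$ for which $f\sigma$ is regular is non-zero. Choose a $B$-eigensection $\sigma$ in this space. We use Section~\ref{sec:actions} with $k=1$, $a=1$, and an invariant K\"ahler form $\omega=\ddb\psi$.

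The form $d\log\sigma$ restricts to a character $\lambda$ of $\mf b$. Extend $\lambda$ by zero on the root spaces of the maximal torus $B\cap U$, and put $L=G_\lambda$ and $K=U_\lambda$. The lines through $\sigma$ and $f\sigma$ have the same stabilizer, a parabolic subgroup $P=L\ltimes N$. Thus $f$ is a $P$-invariant regular function on $X_0=\{\sigma\neq0\}$.

The map $\nu=\Phi\circ d\log\sigma:X_0\to\lambda+\mf p^\perp$ is $P$-equivariant, and $N$ acts simply transitively on its target. Hence $X_0\cong N\times S$, where $S=\nu^{-1}(\lambda)$ is smooth, connected and $L$-stable. This is the local structure theorem; see \cite{Kn2}. Let $\pr:X_0\to S$ be the projection.

The function $\rho=\psi-\log|\sigma|^2$ is a $K$-invariant strictly plurisubharmonic exhaustion of $X_0$. We scale $\sigma$ so that $\min\rho=0$, and put $\rho=+\infty$ off $X_0$. For $y\in X_0$ and $\xi\in\mf g$,
\begin{equation}\label{eq:drho}
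 \partial\rho(\xi y)=\langle\mu(y)-\nu(y),\xi\rangle .
\end{equation}
In particular $d\rho(\xi y)=-2\Re\langle\nu(y),\xi\rangle$ for $\xi\in\mf u$. Taking the real part on $\mf u$ is an isomorphism $\mf p^\perp\to(\mf u/\mf k)^*$. So $S$ is the set of points at which $\rho$ is critical along the $U$-orbit.

\smallskip
\emph{Step 1. There is $c>0$ such that, for $y\in S$ with $\rho(y)\leq4c$, the function $Ku\mapsto\rho(uy)$ on $K\backslash U$ attains its minimum only at $K$, and this minimum is non-degenerate.}

Suppose first that $\rho(y)=0$. By \eqref{eq:drho}, $\mu(y)=\nu(y)$. This element of $\lambda+\mf p^\perp$ is imaginary on $\mf u$, so it equals $\lambda$. If also $\rho(uy)=0$, then $u\lambda=\lambda$, that is, $u\in K$.

Let $\xi\in\mf u$, and suppose that the Hessian of $\rho$ vanishes on $\xi y$. The Hessian is semidefinite, so $\xi y$ lies in its kernel. Differentiating \eqref{eq:drho} gives $d\mu(\xi y)=d\nu(\xi y)$. This element lies in $\mf p^\perp$ and is imaginary on $\mf u$, so it vanishes. Hence $\ad^*(\xi)\lambda=0$ and $\xi\in\mf k$.

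The assertion thus holds on the compact set $\{\rho=0\}$. A unique non-degenerate minimum persists under small perturbations, as the only critical point near its original position. Since $K$ is a critical point for every $y\in S$, the assertion follows for small $c$.

\smallskip
\emph{Step 2. After adding a constant to $f$, there are a $K$-invariant strictly plurisubharmonic function $\phi$ on $S$, numbers $r,\eta>0$, and a holomorphic map $\iota$ from a neighbourhood of $\{|w|\leq r\}$ to $S\cap\{\rho<c\}$, such that}
\begin{equation}\label{eq:disc}
 f(\iota(w))=w,\qquad(\partial\phi)_{\iota(w)}=\eta r^{-1}\Psi_z(w/r)\,df\qquad(|w|\leq r).
\end{equation}

The function $f|_S$ is non-constant, hence open. So we may assume that $0$ is a regular value attained on $S\cap\{\rho<c\}$. Let $y_0$ minimize $\rho$ on the $L$-stable manifold $S_0=S\cap f^{-1}(0)$. By \eqref{eq:drho}, $\mu(y_0)$ and $\lambda$ agree on $\mf l$. Therefore $Ky_0$ is isotropic and totally real.

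The non-zero covector $df$ at $y_0$ is $K_{y_0}$-invariant, so it does not vanish on the fixed point manifold of $K_{y_0}$ in $S$. Choose a small holomorphic disc $\iota$ in that manifold with $\iota(0)=y_0$ and $f(\iota(w))=w$. Its $K$-translates form a submanifold $M$, and $TM\cap\ker df=T(Ky_0)$ along $Ky_0$.

Let $\theta$ be the squared distance to $M$ in $S$. Along $Ky_0$ its Levi form is semipositive, and vanishes only on $TM\cap JTM$. So it is positive on $\ker df$. Hence $\theta+|f|^2$ is smooth and strictly plurisubharmonic near the closure of a relatively compact $K$-invariant neighbourhood $\Omega$ of $Ky_0$.

We next construct a $K$-invariant strictly plurisubharmonic function $\theta_0$ on $S$ with $\theta_0(y_0)=-1$ and $\{\theta_0\leq1\}\Subset\Omega$. Take a smooth $K$-invariant function on $S$ that is non-negative, vanishes exactly on $Ky_0$, and is constant outside a compact set. Add a small multiple of it to $\rho$. The result $\rho_1$ is still a strictly plurisubharmonic exhaustion, and on $S_0$ it attains its minimum only on $Ky_0$. Then
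\[
 \theta_0=C_1(\rho_1-\rho_1(y_0))+C_2|f|^2-1
\]
has the required properties if first $C_1$ and then $C_2$ is chosen large.

Choose $r$ so small that $\iota$ maps $\{|w|\leq2r\}$ into $\{\theta_0<-\frac12,\ \rho<c\}$. For small $\eps>0$ the function
\[
 \phi_1=\Psi(f/r)+\eps\theta=\bigl(\Psi(f/r)-\eps|f|^2\bigr)+\eps(\theta+|f|^2)
\]
is strictly plurisubharmonic on $\Omega$. Choose $\eta$ with $|\eta\phi_1|<\frac14$ on $\Omega$. Put $\phi=\widetilde\max(\eta\phi_1,\theta_0)$ on $\Omega$ and $\phi=\theta_0$ elsewhere. Near the disc we have $\phi=\eta\phi_1$, and $d\theta=0$ on $M$. This gives \eqref{eq:disc}.

\smallskip
\emph{Step 3. The metric.} Let $\chi$ be a smooth $K$-invariant function with compact support in $X_0$ that equals $\phi\circ\pr$ on $\{\rho\leq4c\}$. For $\delta\geq0$ put
\[
 \varphi_\delta(y)=\min_{u\in U}\,(\rho-\delta\chi)(uy),\qquad g_\delta=\rho-\delta\chi-\varphi_\delta\geq0 .
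\]
The function $\varphi_\delta$ is $U$-invariant and differs from $\varphi_0$ by $O(\delta)$.

For $\delta=0$, the minimum is attained at a point $uy\in S$. So Step 1 and the implicit function theorem show the following for small $\delta$ and for $y$ near the compact set $\{\varphi_0\leq3c\}$. The minimum is attained at a single point of $K\backslash U$, and $\varphi_\delta(y)$ is smooth in $(y,\delta)$. Call the zeros of $g_\delta$ in $\{\varphi_0\leq3c\}$ \emph{contact points}. Every $U$-orbit in that set contains a single $K$-orbit of contact points, at distance $O(\delta)$ from $S\cap\{\rho\leq3c\}$.

We claim that, for small $\delta>0$, the $U$-invariant form
\[
 \omega_\delta=\omega-\ddb\varphi_\delta
\]
is positive on $\{\varphi_0\leq3c\}$. It suffices to check this at a contact point $y$, where $\omega_\delta=\ddb g_\delta+\delta\,\ddb\chi$. Both terms are semipositive at $y$, and the kernel of the second is the tangent space $\mf ny$ of the $N$-orbit.

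At points of $S\cap\{\rho\leq3c\}$, the Hessian of $g_0$ vanishes on $TS$. By Step 1 its rank is at least $\dim U/K=\operatorname{codim}_\RR S$. So its kernel is exactly $TS$, and $\ddb g_0$ is positive on the complex transversal $\mf ny$. By continuity, $\ddb g_\delta$ is positive on $\mf ny$ at all contact points for small $\delta$. This proves the claim.

Let $\tau$ be a smooth non-decreasing concave function with $\tau(t)=t$ for $t\leq3c/2$, and constant for $t\geq2c$. For small $\delta$, the function $\tau\circ\varphi_\delta$ is smooth on $X$, and
\[
 \omega'=\omega-\ddb(\tau\circ\varphi_\delta)=(1-\tau')\,\omega+\tau'\omega_\delta-\tau''\,i\partial\varphi_\delta\wedge\bar\partial\varphi_\delta
\]
is a $U$-invariant K\"ahler form. Its section of $Z$ is $s'=\partial(\psi-\tau\circ\varphi_\delta)$.

\smallskip
\emph{Step 4. Failure of density.} The function $\rho-\delta\chi$ is critical along the $U$-orbit at $y$ if and only if
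\[
 2\Re\langle\nu(y),\xi\rangle+\delta\,d\chi(\xi y)=0\qquad\text{for all }\xi\in\mf u/\mf k .
\]
The map $\Re\nu$ is a diffeomorphism from each $N$-orbit onto $(\mf u/\mf k)^*$. So for small $\delta$ and $|w|\leq r$ there is a solution $y(w)\in N\iota(w)$ that is continuous in $w$ and close to $\iota(w)$. By Step 1 it is a contact point, and $\varphi_\delta(y(w))<3c/2$. Since $f$ is $K$-invariant and $f(y(w))=w$, the orbits $Uy(w)$ are pairwise distinct.

At $y(w)$ we have $dg_\delta=0$. Using \eqref{eq:disc} and the $N$-invariance of $\pr$ and $f$, we obtain
\[
 s'(y(w))=d\log\sigma+\delta\,\partial\chi=d\log\sigma+\delta\eta r^{-1}\Psi_z(w/r)\,df .
\]

A $U$-invariant nearly holomorphic function for $\omega'$ has the form $F\circ s'$ with $F\in\CC[Z]^G$. The function
\[
 \tilde F(w,p)=F\bigl((d\log\sigma+p\,df)_{\iota(w)}\bigr)
\]
is polynomial in $p$ and holomorphic in $w$. Since $F$, $\sigma$ and $f$ are $N$-invariant,
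\[
 F(s'(y(w)))=\tilde F\bigl(w,\delta\eta r^{-1}\Psi_z(w/r)\bigr).
\]
By Lemma~\ref{lem:model}, if $h$ is a uniform limit of invariant nearly holomorphic functions, then $h(y(w))$ is real analytic near $w=0$.

If $\sN(X)$ were dense, averaging over $U$ would show that every invariant continuous function $h$ is such a limit. But the disc embeds in $X/U$, so every continuous function of $w$ has the form $h(y(w))$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}, (c)$\Rightarrow$(a)]
Invariant K\"ahler metrics exist by averaging. By Proposition~\ref{prop:necessary}, $X$ is projective and $\Aut^0(X)$ is linear algebraic. Hence $U\to\Aut^0(X)$ extends to an algebraic homomorphism on $G$. By Proposition~\ref{prop:nonspherical}, $X$ is spherical.
\end{proof}

\section{Application to harmonic analysis}\label{sec:harmonic}

Let $X=G/P$ be a flag manifold with any $U$-invariant K\"ahler metric. Theorem~\ref{thm:A} allows us to repeat the argument of \cite[Proposition 3.3]{S1}.

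\begin{corollary}\label{cor:finite}
For every homogeneous holomorphic vector bundle $\sE$ on $X$, the space $\sN(X,\sE)$ is the space of $U$-finite vectors in $L^2(X,\sE)$. In particular, it does not depend on the invariant metric.
\end{corollary}

\begin{proof}
Each $\sN^m(X,\sE)$ is finite dimensional and $U$-stable. So $\sN(X,\sE)$ consists of $U$-finite vectors and is stable under the isotypic projections. It is dense, and the isotypic components of $L^2(X,\sE)$ are finite dimensional. Therefore it contains each of them.
\end{proof}

We now use the notation of Theorem~\ref{thm:B}. Let $\alpha_i$ be the simple roots, and let $I$ be the set of indices $i$ for which $\alpha_i$ is not a root of $L$. Let $w_L$ be the longest element of the Weyl group of $L$, and put $\beta_i=w_L\alpha_i$ for $i\in I$.

\begin{lemma}\label{lem:dominant}
All highest weights of the $L$-module $E_\nu\otimes S\mf n^+$ are dominant for $G$ if and only if $\nu$ and all $\beta_i$ are dominant.
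\end{lemma}

\begin{proof}
For $i\in I$, the root $\alpha_i$ is a lowest weight of the $L$-module $\mf n^+$, so $\beta_i$ is a highest weight. Hence $n_{\nu+k\beta_i}>0$ for all $k\geq0$. This proves necessity.

Conversely, let $n_\lambda>0$. Then $w_L\lambda$ is a weight of $E_\nu\otimes S\mf n^+$, so $w_L\lambda-w_L\nu$ is a sum of positive roots. If $\nu$ and $\beta_i$ are dominant, it follows that
\[
 \langle\lambda,\alpha_i^\vee\rangle=\langle w_L\lambda,\beta_i^\vee\rangle\geq\langle w_L\nu,\beta_i^\vee\rangle=\langle\nu,\alpha_i^\vee\rangle\geq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\lambda$ be dominant. By Frobenius reciprocity, $m_\lambda=[V_\lambda:E_\nu]$. The generalized Verma module $M(\lambda)$ is isomorphic to $E_\lambda\otimes S\mf n^-$ as an $L$-module, and $\mf n^-$ is dual to $\mf n^+$. Hence $n_\lambda=[M(\lambda):E_\nu]$.

The kernel of $M(\lambda)\to V_\lambda$ is generated by highest weight vectors of the weights $\lambda_i=\lambda-(\langle\lambda,\alpha_i^\vee\rangle+1)\alpha_i$, for $i\in I$. It is therefore a quotient of $\bigoplus_{i\in I}M(\lambda_i)$, and
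\[
 0\leq n_\lambda-m_\lambda\leq\sum_{i\in I}n_{\lambda_i}.
\]
No $\lambda_i$ is dominant. So $m_\lambda=n_\lambda$ for all $\lambda$ if and only if $n_\lambda=0$ for all non-dominant $\lambda$. By Lemma~\ref{lem:dominant}, it remains to decide when all $\beta_i$ are dominant.

The only dominant roots are the highest root and the highest short root, and both involve every simple root. The root $\beta_i$ has coefficient $1$ at $\alpha_i$ and coefficient $0$ at $\alpha_j$ for $j\in I\setminus\{i\}$. So we must have $I=\{i\}$.

In that case, the roots with coefficient $1$ at $\alpha_i$ are the weights of an irreducible $L$-module with highest weight $\beta_i$. Among them, $\beta_i$ is the only $L$-dominant one of its length. Hence $\beta_i$ is dominant if and only if the dominant root of the same length as $\alpha_i$ has coefficient $1$ at $\alpha_i$.

For a long root $\alpha_i$, this says that $\mf n^+$ is abelian. For short roots we use the highest short roots, in Bourbaki's numbering:
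\begin{align*}
 B_r&:\ \alpha_1+\dots+\alpha_r,&
 C_r&:\ \alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r,\\
 F_4&:\ \alpha_1+2\alpha_2+3\alpha_3+2\alpha_4,&
 G_2&:\ 2\alpha_1+\alpha_2 .
\end{align*}
The only short simple roots with coefficient $1$ are $\alpha_r$ in $B_r$ and $\alpha_1$ in $C_r$. They give the two remaining pairs.
\end{proof}

\end{document}
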